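\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\subjclass[2020]{20G15 (14L30)}
\keywords{Homomorphisms of algebraic groups; maximal unipotent subgroups; conjugacy; fixed points}

\title[The conjugacy theorems of Lond and Martin]
{A fixed-point proof of the conjugacy theorems of Lond and Martin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a connected linear algebraic group over an algebraically closed field, with $H/R_u(H)$ semisimple. Lond and Martin proved that two homomorphisms from $H$ to a linear algebraic group are conjugate if they agree on a maximal unipotent subgroup $U$. By a different method they proved a companion theorem for subgroups. We deduce each theorem in a few lines, in full generality, from one fact: an affine $H$-variety with a $U$-fixed point has an $H$-fixed point. We give a short direct proof of this fact, valid in every characteristic.
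\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix an algebraically closed field $k$ of any characteristic and a linear algebraic group $G$ over $k$. It is natural to ask how far a connected subgroup of $G$ is determined by one of its maximal unipotent subgroups. Lond and Martin gave the following answer.

\begin{thm}[{\cite[Thm.\ 1.1]{LM}}]
\label{thm:subgroups}
Let $H_1, H_2\leq G$ be connected subgroups with the same unipotent radical $N$, and assume that $H_1/N$ and $H_2/N$ are semisimple. If $U$ is a maximal unipotent subgroup of both $H_1$ and $H_2$, then some element of $N_G(U)$ conjugates $H_2$ to $H_1$.
\end{thm}

\noindent Their main theorem treats the same question for homomorphisms.

\begin{thm}[{\cite[Thm.\ 1.2]{LM}}]
\label{thm:main}
Let $U$ be a maximal unipotent subgroup of a connected linear algebraic group $H$ for which $H/R_u(H)$ is semisimple. If two homomorphisms $\rho_1,\rho_2\colon H\to G$ agree on $U$, then some element of $C_G(\rho_1(U))$ conjugates $\rho_1$ to $\rho_2$.
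\end{thm}

The background is a question of K\"ulshammer \cite{kuls}. In characteristic $p>0$, restriction from a finite group to a Sylow $p$-subgroup induces a map on conjugacy classes of homomorphisms to $G$, and he asked whether its fibres are finite. They are if $G$ is connected reductive and $p$ is good \cite{slodowy}, but not in general \cite{cram}, \cite{BMR}. Theorem~\ref{thm:main} says that the analogous map for $U\leq H$ is injective.

The only earlier proofs of these theorems that we know are those in \cite[Sec.\ 4]{LM}. There, Theorem~\ref{thm:main} is proved by induction on $\dim G$. The two images of a maximal torus of $H$ are moved into a common torus, and one then either finds that the homomorphisms agree on a Borel subgroup or descends to the centraliser of a subtorus. Theorem~\ref{thm:subgroups} is proved separately, by letting $H_1$ act on the affine variety $G/H_2$ after a reduction to the semisimple case. That argument uses Kempf's instability theorem, an estimate for unipotent stabilisers under limits \cite[Lem.\ 4.1]{LM}, the reductivity of stabilisers in closed orbits, and a description of the reductive overgroups of $U$ \cite[Lem.\ 2.6]{LM}.

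We replace all of these steps with the following statement.

\begin{prop}
\label{prop:fixed}
Let $H$ be a connected linear algebraic group with no nontrivial characters, acting on an affine variety $X$. If a maximal unipotent subgroup $U$ of $H$ fixes a point of $X$, then $H$ fixes a point of $X$.
\end{prop}

\noindent Theorem~\ref{thm:main} is the case $X=G$, and Theorem~\ref{thm:subgroups} is the case in which $X$ is a coset space of $H_2$. The proof of the proposition needs only the weight space decomposition for a torus and the projectivity of the flag variety. It involves no induction and no reduction to semisimple groups.

For semisimple $H$, the proposition is in substance known from the theory of affine embeddings. In characteristic $0$ it follows from the work of Vinberg and Popov on orbit closures of $U$-fixed vectors \cite{VP}; see \cite[Sec.\ 1.3]{arz}. The argument closest to ours is that of Arzhantsev and Timashev \cite[Sec.\ 2.3, Lem.\ 2]{AT}. For simple $H$, they use the dominance of the weights of $k[H/U]$ to produce a grading whose positive part is an $H$-stable maximal ideal. We use the same ideal, but obtain it without highest weight theory. Instead we adapt the familiar argument that a line bundle on an irreducible projective variety is trivial if both it and its inverse have nonzero sections. The action on cosets is taken from \cite{LM}. The action on $G$ is the usual twisted action of nonabelian cohomology, and its orbit map appears in \cite[Lem.\ 2.5]{LM}. Our contribution is the reduction of both theorems to Proposition~\ref{prop:fixed}, together with its direct proof.

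Section~\ref{sec:prelim} lists the standard facts we need. We prove Proposition~\ref{prop:fixed} in Section~\ref{sec:fixed} and the two theorems in Section~\ref{sec:mainproof}. These proofs do not depend on the example and remarks that follow them, and no result of \cite{LM} is assumed.

\section{Preliminaries}
\label{sec:prelim}

Groups are linear algebraic groups over $k$, subgroups are closed, and homomorphisms and actions are morphisms of varieties. We write $R_u$, $N_G$ and $C_G$ for unipotent radical, normaliser and centraliser. A character is a homomorphism to $k^*$; characters of a torus are written additively. If $H$ acts on an affine variety $X$, then it acts rationally on $k[X]$ by $(h\cdot f)(x)=f(h^{-1}\cdot x)$.

\begin{itemize}
\item[(a)] Let $H$ be connected. Its maximal unipotent subgroups are conjugate. Each such subgroup $U$ is the unipotent radical of a Borel subgroup $B=TU$, where $T$ is a maximal torus. The variety $H/B$ is irreducible and projective, so every regular function on it is constant \cite[6.1, 19.3, 21.3, 30.4]{hum}.
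\item[(b)] A rational module for a torus is the direct sum of its weight spaces \cite[\S 16]{hum}.
\item[(c)] If $H$ is connected and $H/R_u(H)$ is semisimple, then $H$ has no nontrivial characters. Indeed, a character is trivial on $R_u(H)$, and a semisimple group is its own derived group \cite[27.5]{hum}.
\item[(d)] If $M$ is a reductive subgroup of a group $K$, then $K/M$ is affine. For reductive $K$ this is part of \cite[Thm.\ A]{rich}. In general, embed $K$ in ${\rm GL}_n(k)$; then $K/M$ is closed in ${\rm GL}_n(k)/M$.
\end{itemize}

\noindent Fact (d) is used only for Theorem~\ref{thm:subgroups}, whose proof in \cite{LM} also starts from it. Remark~\ref{rem:noGIT} shows how to avoid it.

\section{Fixed points of maximal unipotent subgroups}
\label{sec:fixed}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Choose $B=TU$ as in (a), and consider the algebra
$$ A=\{f\in k[H]\mid f(hu)=f(h) \mbox{ for all } h\in H,\ u\in U\}. $$
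Since $T$ normalises $U$, it acts on $A$ by right translation. By (b),
$$ A=\bigoplus_\chi A_\chi, \qquad A_\chi=\{f\in A\mid f(ht)=\chi(t)f(h) \mbox{ for all } h\in H,\ t\in T\}, $$
where $\chi$ runs over the characters of $T$. Each $A_\chi$ is stable under left translation by $H$, and $A_\chi A_\psi\subseteq A_{\chi+\psi}$. The elements of $A_0$ are the regular functions on $H/B$, so $A_0=k$.

Suppose that $A_\chi$ and $A_{-\chi}$ are both nonzero. As $k[H]$ is a domain, multiplication by a nonzero element of $A_{-\chi}$ embeds $A_\chi$ in $A_0=k$. So $A_\chi$ is one-dimensional, and $H$ acts on it by a character, which must be trivial. A function invariant under all left translations is constant, so $\chi=0$.

Thus $A_\chi A_{-\chi}=0$ for every $\chi\neq 0$. It follows that $I=\bigoplus_{\chi\neq 0}A_\chi$ is an $H$-stable ideal of $A$, with $A/I=k$.

Now let $x\in X$ be fixed by $U$. The formula $\phi(f)(h)=f(h\cdot x)$ defines an $H$-equivariant $k$-algebra homomorphism $\phi\colon k[X]\to A$. Hence $\phi^{-1}(I)$ is an $H$-stable ideal of $k[X]$ with quotient $k$. Since $X$ is affine, this is the ideal of a point, and $H$ fixes that point.
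\end{proof}

\begin{ex}
Let $H={\rm SL}_2(k)$ and let $U$ be the upper unitriangular group. Then $H/U$ is the punctured plane, $A$ is a polynomial ring in two variables, and $I$ is the ideal of the origin. The proof extends the orbit map $H/U\to X$ across the puncture and takes the image of the origin.
\end{ex}

\section{Proof of main results}
\label{sec:mainproof}

By (c), Proposition~\ref{prop:fixed} applies to the groups $H_1$, $H_2$ and $H$ in the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:subgroups}]
The group $K=N_G(N)$ contains $H_1$ and $H_2$. It acts transitively on $X=(K/N)/(H_2/N)$, which is affine by (d). The base point has stabiliser $H_2$, so it is fixed by $U$. By Proposition~\ref{prop:fixed}, $H_1$ fixes a point of $X$; that is, $H_1\leq gH_2g^{-1}$ for some $g\in K$. By symmetry $\dim H_1=\dim H_2$, so connectedness gives $H_1=gH_2g^{-1}$.

Both $U$ and $gUg^{-1}$ are now maximal unipotent subgroups of $H_1$. By (a), there is $h\in H_1$ with $hg\in N_G(U)$, and $hg$ still conjugates $H_2$ to $H_1$.
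\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ act on the affine variety $G$ by
$$ h\cdot g=\rho_2(h)\,g\,\rho_1(h)^{-1}. $$
Then $U$ fixes $1$, so $H$ fixes some $g\in G$ by Proposition~\ref{prop:fixed}. This says that $\rho_2(h)=g\rho_1(h)g^{-1}$ for all $h\in H$. Taking $h\in U$ shows that $g\in C_G(\rho_1(U))$.
\end{proof}

We end with two complements.

\begin{rem}
The fixed point $y$ constructed in Section~\ref{sec:fixed} lies in the closure of $T\cdot x$. To see this, let $f\in k[X]$ vanish on $T\cdot x$, and write $\phi(f)=\sum f_\chi$ with $f_\chi\in A_\chi$. Then $\sum f_\chi(1)\chi(t)=0$ for all $t\in T$. By linear independence of characters, the constant $f_0$ is zero. So $\phi(f)\in I$ and $f(y)=0$.

In Theorem~\ref{thm:main}, the element $g$ therefore lies in the closure of $\{\rho_2(t)\rho_1(t)^{-1}\mid t\in T\}$. This closure is irreducible, contains $1$, and lies in the set of $U$-fixed points, which is $C_G(\rho_1(U))$. Hence $g$ belongs to the identity component $C_G(\rho_1(U))^0$.
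\end{rem}

\begin{rem}
\label{rem:noGIT}
A little structure theory can replace (d) in Theorem~\ref{thm:subgroups}, so that no invariant theory is needed. The handling of tori below is borrowed from the proofs of \cite[Lem.\ 2.6, Thm.\ 1.2]{LM}.

First, two semisimple subgroups $M_1,M_2$ of a group $K$ are equal if they share a Borel subgroup $B$ (cf.\ \cite[Lem.\ 2.4]{LM}, which is proved using (d)). Indeed, by Chevalley's theorem \cite[11.2]{hum}, $M_2$ is the stabiliser of a line $kv$ in a finite-dimensional rational $K$-module. By (c), it is the stabiliser of $v$. The orbit map $m\mapsto m\cdot v$ on $M_1$ factors through $M_1/B$, so it is constant. Thus $M_1\leq M_2$, and equality follows by symmetry.

Now take $H_1$, $H_2$ as in the theorem. As before, it suffices to show that they are conjugate. Passing to $N_G(N)/N$, we may assume that they are semisimple. Let $T_iU$ be a Borel subgroup of $H_i$, with $T_i$ a torus. After conjugating $H_2$ by an element of $N_G(U)$, we may assume that $T_1$ and $T_2$ lie in one maximal torus $S$ of $N_G(U)$. Then $S$ normalises $T_iU$, and hence normalises $H_i$ by the preceding paragraph. So $SH_i$ is connected and reductive, with derived group $H_i$ and Borel subgroup $SU$. Its centre is the common kernel in $S$ of the positive roots, namely $Z=C_S(U)$, which does not depend on $i$. The semisimple subgroups $SH_1/Z$ and $SH_2/Z$ of $C_G(Z)/Z$ share the Borel subgroup $SU/Z$, so they are equal. Hence $SH_1=SH_2$, and taking derived groups gives $H_1=H_2$.
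\end{rem}

\end{document}
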